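\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[margin=1.05in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\dv}{\operatorname{div}_x}
\newcommand{\nn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title{The inviscid limit of Navier-Stokes equations for generic non-analytic forces on the half-space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Prandtl's equations are well-posed in two non-analytic regimes: for Gevrey data of index at most two, and for smooth monotonic data in the plane. In both regimes the boundary layer can be violently unstable for the Navier-Stokes equations. We prove that Prandtl's expansion, and hence the inviscid limit, nevertheless holds for a Baire generic force along a sequence of viscosities tending to zero. The force does not depend on the viscosity, and the expansion holds in $L^\infty$ on the whole lifespan of the Euler-Prandtl solution. In the Gevrey case the dimension is two or three and no condition is imposed on the shape of the layer. In the monotonic case the force is only $C^\infty$ and the pressure gradient may have either sign. The proof uses no stability estimate that is uniform in the viscosity.
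\end{abstract}

\section{Introduction}

We consider a slightly viscous incompressible fluid driven by a force $f$,
\begin{equation}\label{NS}
\begin{aligned}
\partial_tu+u\cdot\nabla u+\nabla p&=\nu\Delta u+f,\\
\nabla\cdot u&=0,\qquad u_{|z=0}=0,
\end{aligned}
\end{equation}
for $(x,z)\in\TT^{d-1}\times\RR_+$ and $d\in\{2,3\}$. According to Prandtl, its velocity should behave for small $\nu$ like
\begin{equation}\label{ansatz}
u^\nu_{bl}(t,x,z)=u_E(t,x,z)+u_P\Big(t,x,\frac z{\sqrt\nu}\Big),
\end{equation}
where $u_E$ is the Euler flow and $u_P$ is a corrector that restores the no-slip condition. For general smooth data it is not even known whether $u^\nu\to u_E$ in $L^2$. Kato \cite{Kato} showed that this happens exactly when the energy dissipated within a distance $O(\nu)$ of the wall tends to zero.

Sammartino and Caflisch \cite{SC} justified \eqref{ansatz} for analytic data and short times. Nguyen and Nguyen \cite{NN}, whose paper is our starting point, proved the inviscid limit for analytic data directly, by propagating bounds on the conormal derivatives of the vorticity. Analyticity is needed only near the wall \cite{Mae,KVW}, and the wall may be curved \cite{BNNT}. Beyond analyticity, G\'erard-Varet, Maekawa and Masmoudi \cite{GMM1,GMM2} proved the short-time stability of two-dimensional \emph{concave} layers in the Gevrey class $3/2$; see also \cite{CWZ}.

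Prandtl's equations themselves are well-posed far more generally. They can be solved for smooth monotonic data in two dimensions \cite{OS,AWXY,MW}, and for Gevrey-2 data with no structural assumption, in two \cite{DG} and three \cite{LMY} dimensions. The index $2$ is sharp for the linearized problem \cite{GD}. It has remained unclear whether these solutions describe the inviscid limit for any fixed non-analytic data. The obstacle is well known. A layer with an inflection point can amplify perturbations by a factor $e^{ct/\sqrt\nu}$, which no Gevrey regularity of index $s>1$ compensates, and concave layers are also unstable in Sobolev spaces \cite{Gre,GGN,GN1,GN2}. Thus no proof by uniform stability estimates is possible in either regime.

In this paper we show that, in both regimes, Prandtl's expansion holds for a generic force along a sequence of viscosities, for as long as the expansion exists.

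\subsection{The Euler and Prandtl equations}

The Euler flow solves \eqref{NS} with $\nu=0$ and with zero normal velocity on the wall. Let $U(t,x)\in\RR^{d-1}$ be its trace at $z=0$. The corrector in \eqref{ansatz} is $u_P=(v-U,0)$, where $v(t,x,Z)\in\RR^{d-1}$ solves
\begin{equation}\label{Prandtl}
\begin{gathered}
P(v):=\partial_tv+v\cdot\nabla_xv-\Big(\int_0^Z\dv v\,dZ'\Big)\partial_Zv-\partial_Z^2v=F,\\
F:=\partial_tU+U\cdot\nabla_xU,\qquad v_{|Z=0}=0,\qquad \lim_{Z\to\infty}v=U.
\end{gathered}
\end{equation}
We measure the error in \eqref{ansatz} by
$$\|r\|_{\nu,T}=\sup_{0\le t\le T}\Big(\|r(t)\|_{L^2}+\|r(t)\|_{L^\infty}+\sqrt\nu\,\|\nabla r(t)\|_{L^\infty}\Big).$$

\subsection{Conormal Gevrey function spaces}

Fix $1<s\le2$, and let $D=(\partial_t,\nabla_x,D_0)$ with $D_0=z\partial_z=Z\partial_Z$. These vector fields commute, and they have the same form in the variables $z$ and $Z=z/\sqrt\nu$. Given a Banach space $Y$ of functions on the half-space, $G_T(Y)$ denotes the set of functions $\varphi$, defined for $t\le T$ and zero for $t\le0$, such that
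\begin{equation}\label{defG}
\sup_{t\le T}\ \sup_\alpha\ \frac{\rho^{|\alpha|}}{(|\alpha|!)^s}\|D^\alpha\varphi(t)\|_Y<\infty\qquad\text{for every }\rho>0.
\end{equation}
For $\ell\in\ZZ$, let $L^\infty_\ell$ be the space with norm $\|\langle Z\rangle^\ell\varphi\|_{L^\infty}$. Outer flows and boundary layers will belong to
$$\cE_T=\bigcap_kG_T(H^k),\qquad \cP^\ell_T=\{\varphi:\ \partial_Z^k\varphi\in G_T(L^\infty_\ell)\ \ \forall k\ge0\},\qquad \cB_T=\bigcap_\ell\cP_T^\ell.$$
We write $\cP_T=\cP^0_T$, and $\cT_T$ for the elements of $\cP_T$ that do not depend on $Z$.

The space of forces is the Fr\'echet space $X^s=\bigcap_T\cE_T$, with the seminorms \eqref{defG} for $Y=H^k$. It contains every force of Gevrey index less than $s$ that vanishes for $t\le0$ and for large $z$. For $f\in X^s$, the \emph{lifespan} $T_*(f)$ is the supremum of the times $T$ for which the Euler and Prandtl equations have solutions with $u_E\in\cE_T$ and $v-U\in\cB_T$. We shall see that these solutions are unique.

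\subsection{Main results}

Recall that a set is residual if it contains a countable intersection of dense open sets.

\begin{theorem}\label{theo-Gevrey}
Let $d\in\{2,3\}$ and $1<s\le2$. The lifespan $T_*$ is positive and lower semicontinuous on $X^s$. For every $f$ in a residual subset of $X^s$, there is a sequence $\nu_j\to0$ with the following property. For every $T<T_*(f)$ and all large $j$, the solution $u^{\nu_j}$ of \eqref{NS} that starts from rest is smooth on $[0,T]$, and
\begin{equation}\label{main}
\|u^{\nu_j}-u_{bl}^{\nu_j}\|_{\nu_j,T}\le\sqrt{\nu_j}\,|\log\nu_j|.
\end{equation}
In particular,
\begin{equation}\label{limit}
\sup_{0\le t\le T}\|u^{\nu_j}(t)-u_E(t)\|_{L^p}\le C_T\,\nu_j^{1/(2p)},\qquad 2\le p<\infty.
\end{equation}
\end{theorem}

For monotonic layers no Gevrey regularity is needed. Let $d=2$, and let $X^\infty$ be the Fr\'echet space of forces in $\bigcap_kC^\infty(\RR;H^k)$ that vanish for $t\le0$. Until $t=0$, the fluid follows the exact shear layer
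\begin{equation}\label{shear}
u^\nu=e^t\big(1-e^{-z/\sqrt\nu}\big)\mathbf e_1,
\end{equation}
driven by the uniform force $e^t\mathbf e_1$. Afterwards it is driven by $e^t\mathbf e_1+f$, with an arbitrary $f\in X^\infty$. The corresponding Euler flow equals $e^t\mathbf e_1$ for $t\le0$ and is global. In this setting, $T_*(f)$ is the supremum of the times $T$ such that, for $t\le T$, we have $U>0$ and \eqref{Prandtl} has a solution of the form
\begin{equation}\label{mono}
v=U(1-e^{-\sigma}),\qquad \partial_Z\sigma=W(t,x,\sigma),\qquad \sigma_{|Z=0}=0,
\end{equation}
with $W\in C_b^\infty$, $\inf W>0$, and $W=1$ for $t\le0$. Since $W=\partial_Zv/(U-v)$, this is the smooth version of Oleinik's class.

\begin{theorem}\label{theo-smooth}
In this setting $T_*$ is positive and lower semicontinuous on $X^\infty$. For every $f$ in a residual subset of $X^\infty$, there is a sequence $\nu_j\to0$ such that \eqref{main} and \eqref{limit} hold for every $T<T_*(f)$ and all large $j$.
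\end{theorem}

Neither theorem assumes that the force or the time is small, or that the layer is spectrally stable. For instance, in Theorem \ref{theo-Gevrey} a horizontal force independent of $x$ has $T_*=\infty$, because \eqref{Prandtl} is then the heat equation. By lower semicontinuity, for each $T$ there are nonempty open sets of forces with $T_*>T$, and among them are open sets on which the layer has back flow. In Theorem \ref{theo-smooth} the function $F$ may be negative, so the profile may have inflection points.

These results do not settle the inviscid limit problem. They give no information on a prescribed force, such as one that is switched off after some time. They also give no information on viscosities outside the sequence $\nu_j$, which depends on $f$ and may be very sparse. The instabilities of \cite{Gre,GN1,GN2} suggest that \eqref{main} often fails along other sequences. What the theorems exclude is a robust failure: before time $T_*$, no nonempty open set of forces can violate Prandtl's expansion, or the inviscid limit, at all small viscosities.

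The proof rests on a simple observation. A boundary layer expansion of high order solves \eqref{NS} exactly, with a force that is very close to $f$. At that fixed viscosity, \eqref{main} is an open condition on the force, however large the instability is. Baire's theorem then produces forces that work for infinitely many viscosities. Category arguments have been used for the inviscid limit without boundaries \cite{Lin,Gal}, where one starts from a dense set of data for which the limit is known or follows from an assumption. We use no such dense set, and instead let the approximating force depend on the viscosity.

The work is to construct the expansion to all orders on the whole lifespan, with a remainder that is small in the topology of the force, and to show that the lifespan is stable in that same topology. The conormal spaces are chosen for this purpose. For the linearized Prandtl equations we use the auxiliary unknown introduced in \cite{DG,LMY}, and in the monotonic case the one from \cite{AWXY,MW}.

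Section \ref{sec-spaces} develops the calculus in Gevrey spaces. Sections \ref{sec-Euler} and \ref{sec-Prandtl} treat the Euler and Prandtl problems, and Section \ref{sec-mono} treats monotonic layers. The main theorems are proved in Section \ref{sec-proof}.

\section{Gevrey function spaces}\label{sec-spaces}

We fix $T$ and often omit it from the notation.

\subsection{Majorant series}

For formal series $a=\sum a_m\xi^m/m!$ with $a_m\ge0$, we write $a\preceq b$ if $a_m\le b_m$ for all $m$. We denote by $a'$ the derivative in $\xi$, and by $a_{\ge j}$ the series obtained by deleting the terms of order less than $j$. Once a space $Y$ is chosen, we associate with a function $\varphi$ the series
$$[\varphi](t)=\sum_m\max_{|\alpha|=m}\|D^\alpha\varphi(t)\|_Y\,\frac{\xi^m}{m!}.$$
Then $[D\varphi]\preceq[\varphi]'$, and the Leibniz rule gives $[\varphi\psi]\preceq C[\varphi][\psi]$ whenever multiplication is bounded between the chosen spaces. Replacing $D_0$ by $D_0+n$, for a constant $n$, costs a factor $e^{|n|\xi}$. Such shifts arise from
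$$\partial_zD_0=(D_0+1)\partial_z,\qquad D_0z=z(D_0+1).$$
The letter $\gamma$ stands for any series $C/(1-C\xi)$. Exponentials and products of such series are majorized by a series of the same form.

Set
$$|a|_{r,\kappa}=\sum_m(m+1)^\kappa\frac{a_mr^m}{(m!)^s},\qquad |a|_r=|a|_{r,0}.$$
Since $s>1$, we have $|\gamma|_r<\infty$ for every $r$. Fix $\theta\in(2^{1-s},1)$.

\begin{lemma}\label{lem-prod}
For $r\ge1$ and $\kappa\in\{0,-1\}$,
\begin{align}
|ba|_{r,\kappa}&\le C|b|_{\theta r}|a|_{r,\kappa}+C|b|_r|a|_{\theta r,-1},\label{p1}\\
|b_{\ge1}a|_{r}&\le C|b|_{\theta r}|a|_{r,1-s}+C|b|_r|a|_{\theta r,-1},\label{p2}\\
|b_{\ge2}a'|_{r,\kappa}&\le C|b|_{\theta r}|a|_{r,\kappa+2-s}+C|b|_r|a|_{\theta r,-1},\label{p3}\\
|a'|_{r,-1}&\le|a|_{r,1}.\label{p4}
\end{align}
The bound \eqref{p1} holds for all $r>0$. Moreover, for $\theta\le r'<r$,
\begin{equation}\label{Cauchy}
|a|_{r'}+|a'|_{r'}\le C(1-r'/r)^{-3}|a|_{r,-1}.
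\end{equation}
\end{lemma}

\begin{proof}
Put $A_n=a_nr^n/(n!)^s$ and $B_j=b_jr^j/(j!)^s$. The corresponding normalized coefficients of order $m$ of $ba$ and $ba'$ are
$$\sum_{j+n=m}\binom mj^{1-s}B_jA_n,\qquad \frac1r\sum_{j+n=m}\binom mj^{1-s}(n+1)^sB_jA_{n+1}.$$
Let $i\in\{0,1,2\}$. From $\binom mj\ge(m/j)^j$ and $\theta>2^{1-s}$ we get
$$\binom mj^{1-s}\le C\theta^j(m+1)^{-i(s-1)}\quad (i\le j\le m/2),\qquad 
\binom mj^{1-s}\le \frac{C\theta^n}{(n+1)^{3}}\quad(j>m/2).$$
In the first range $n+1$ and $m+1$ are comparable. Taking $i=0,1,2$ gives \eqref{p1}, \eqref{p2} and \eqref{p3}. The remaining bounds hold because the normalized coefficients of $a'$ are $r^{-1}(m+1)^sA_{m+1}$ and $s\le2$.
\end{proof}

In particular, $\cE$, $\cP$ and $\cB$ are algebras stable under differentiation. The space $\cB$ is also stable under multiplication by $\cP$ and by $Z$, and under $\int_Z^\infty dZ'$. Traces on the wall belong to $\cT$.

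Given $\lambda>0$, we shall use the decreasing radius $r(t)=\rho e^{\lambda(T-t)}$ and write
$$\|a\|_{\rho,\kappa}=\sup_{0\le t\le T}|a(t)|_{r(t),\kappa},\qquad \|a\|_\rho=\|a\|_{\rho,0},\qquad \|\varphi\|_\rho=\|[\varphi]\|_\rho,\qquad \rho_*=\max\{\theta\rho,1\}.$$
The next lemma contains all our linear Gevrey estimates. Its point is that $\lambda$ does not depend on $\rho$.

\begin{lemma}\label{lem-Gronwall}
Let $a,\tilde a,b,c,g$ be time-dependent series, with $\|\cdot\|_\rho$ finite for every $\rho$, such that
\begin{equation}\label{maj}
a\preceq\int_0^t\big(b_{\ge1}a'+ca+c\tilde a+g\big)dt',\qquad 
\tilde a\preceq\int_0^t\big(b_{\ge1}\tilde a'+c\tilde a+ba'\big)dt'.
\end{equation}
If $\lambda\ge1+\sup_t(b_0+2b_1+c_0)$, then for every $\rho\ge1$
\begin{equation}\label{tame0}
\|a\|_\rho+\|\tilde a\|_{\rho,-1}\le C\Big(\|g\|_\rho+\big(\|b\|_\rho+\|c\|_\rho\big)\|g\|_{\rho_*}\Big),
\end{equation}
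where $C$ depends only on $\lambda$ and on upper bounds for $T$ and $\|b\|_{\rho_*}+\|c\|_{\rho_*}$. When $\tilde a=0$, it suffices to assume of $a$ that each coefficient is bounded in time.
\end{lemma}

\begin{proof}
Replace $a$ and $\tilde a$ by the right-hand sides of \eqref{maj}. Then $\partial_ta$ and $\partial_t\tilde a$ are majorized by the integrands. Put
$$E=|a|_{r,0}+|\tilde a|_{r,-1},\qquad M=|a|_{r,1}+|\tilde a|_{r,0},\qquad K_\rho=\|b\|_\rho+\|c\|_\rho.$$
Differentiating the radius contributes $-\lambda(M-E)$ to $dE/dt$. The terms $b_1\xi a'+c_0\tilde a$ in the first integrand, and $b_1\xi\tilde a'+(b_0+b_1\xi)a'$ in the second, contribute at most $(b_0+2b_1+c_0)M$, by \eqref{p4}. By \eqref{p1}--\eqref{p3}, the other terms contribute at most
$$CK_{\rho_*}\big(|a|_{r,2-s}+|\tilde a|_{r,1-s}\big)+CK_\rho\big(|a|_{\theta r,-1}+|\tilde a|_{\theta r,-1}\big)+|g|_r.$$
Since $s>1$, the first of these is at most $M+C(K_{\rho_*})E$. Therefore
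$$\frac{dE}{dt}\le C(K_{\rho_*})E+CK_\rho\big(|a|_{\theta r,-1}+|\tilde a|_{\theta r,-1}\big)+\|g\|_\rho .$$
Apply this first with $\rho_*$ in place of $\rho$, bounding the bracket by $E$. This gives $\|a\|_{\rho_*}+\|\tilde a\|_{\rho_*,-1}\le C\|g\|_{\rho_*}$. That bound controls the bracket at radius $\rho$, and \eqref{tame0} follows.

When $\tilde a=0$, the coefficient of order $m$ in the first inequality involves only $a_0,\dots,a_m$. We may then apply the estimate to the truncations of $a$.
\end{proof}

\subsection{Newton iteration}

We solve the nonlinear problems by Newton's method in a scale of spaces, as in \cite{Nir}. Let $\Phi$ be a map on a linear space $V$, with $\Phi(v+w)=\Phi(v)+\Phi'(v)w+N(w)$. Let $\nn\cdot_\rho$ and $\|\cdot\|_\rho$ be families of norms on $V$ and on the target space, increasing in $\rho\ge1$. Fix $v_0\in V$. We assume that
\begin{equation}\label{quad}
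\|N(w)\|_\rho\le C\nn w_\rho\nn w_{\rho_*},
\end{equation}
and that, whenever $\nn{v-v_0}_1\le1$, each equation $\Phi'(v)w=g$ has a solution $w\in V$ with
\begin{equation}\label{tame}
\nn w_{\rho'}\le C(\rho-\rho')^{-p}\Big(\|g\|_\rho+\nn v_\rho\|g\|_{\rho_*}\Big),\qquad 1\le\rho'<\rho.
\end{equation}
Here $p$ is fixed, and the constants depend only on upper bounds for $\rho$ and $\nn v_{\rho_*}$.

\begin{lemma}\label{lem-Newton}
Let $R\ge2$. If $\|f-\Phi(v_0)\|_{R+1}$ is small enough, there are $v_n\in V$ that form a Cauchy sequence for every $\nn\cdot_\rho$ and satisfy $\|\Phi(v_n)-f\|_\rho\to0$ for every $\rho$. Moreover $\nn{v_n-v_0}_R\le C\|f-\Phi(v_0)\|_{R+1}$.
\end{lemma}

\begin{proof}
Set $g_n=f-\Phi(v_n)$, solve $\Phi'(v_n)w_n=g_n$, and put $v_{n+1}=v_n+w_n$. Then $g_{n+1}=-N(w_n)$. With $\rho_n=R+2^{-n}$, and as long as $\nn{v_n-v_0}_{\rho_n}\le1$, we have
$$\nn{w_n}_{\rho_{n+1}}\le C2^{pn}\|g_n\|_{\rho_n},\qquad \|g_{n+1}\|_{\rho_{n+1}}\le C4^{pn}\|g_n\|^2_{\rho_n}.$$
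For small $\|g_0\|_{R+1}$ the iteration therefore continues forever, and $\sum\nn{w_n}_{\rho_{n+1}}\le C\|g_0\|_{R+1}$.

Call a sequence \emph{fast} if it tends to zero faster than every geometric sequence. Call $\rho$ \emph{good} if $\nn{w_n}_\rho+\|g_n\|_\rho$ is fast. We have shown that $R$ is good. Suppose that $R_1\ge R$ is good and $R_1<\rho<R_1/\theta$. Now put $\rho_n=\rho+2^{-n}(R_1/\theta-\rho)$ and $\omega_n=\nn{w_n}_{\rho_{n+1}}$. Since $(\rho_n)_*\le R_1$, \eqref{quad} and \eqref{tame} give, for $n\ge1$,
$$\omega_n\le C2^{pn}\Big(\omega_{n-1}\nn{w_{n-1}}_{R_1}+\nn{v_n}_{\rho_n}\|g_n\|_{R_1}\Big)\le\epsilon_n\Big(1+\sum_{j<n}\omega_j\Big)$$
with a fast sequence $\epsilon_n$. Hence $\sum\omega_n<\infty$, the sequence $\omega_n$ is fast, and $\rho$ is good. Repeating this step shows that every radius is good.
\end{proof}

\subsection{Normal derivatives}

\begin{lemma}\label{lem-interp}
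If $\varphi\in G_T(L^2)$ is bounded in time with values in every $H^k$, then $\varphi\in\cE_{T'}$ for every $T'<T$.
\end{lemma}

\begin{proof}
Let $\chi$ be a cutoff of Gevrey index less than $s$, with small support and equal to $1$ near the origin. For $t\le T'$ and $\tau=(\tau_t,\tau_x,\tau_0)$, set
$$\Psi(\tau)=\chi(\tau)\,\varphi(t+\tau_t,x+\tau_x,e^{\tau_0}z),$$
so that $\partial_\tau^\alpha\Psi(0)=D^\alpha\varphi(t)$. The Fourier transform in $\tau$ satisfies $\|\widehat\Psi(\eta)\|_{L^2}\le C_Ke^{-K|\eta|^{1/s}}$ for every $K$, and it is bounded in $H^{2k}$. By interpolation, $\|\widehat\Psi(\eta)\|_{H^k}\le C_{K,k}e^{-K|\eta|^{1/s}/2}$. Fourier inversion gives \eqref{defG} for $Y=H^k$.
\end{proof}

\section{The Euler problem}\label{sec-Euler}

In this section $Y=H^k$ with $k\ge3$. Let $\PP$ be the Leray projector and $\QQ=I-\PP$. Both are bounded on $H^k$. A vector field is called \emph{tangent} if its normal component vanishes on the wall.

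\begin{lemma}\label{lem-Leray}
For every vector field $\varphi$ and every tangent vector field $u$,
$$[\QQ\varphi]\preceq\gamma[\varphi],\qquad [u\cdot\nabla\varphi]\preceq\gamma[u]\big([\varphi]+[\varphi]'\big).$$
The commutators $D^\alpha(u\cdot\nabla\varphi)-u\cdot\nabla D^\alpha\varphi$ are majorized by $(\gamma[u])_{\ge1}([\varphi]+[\varphi]')$.
\end{lemma}

\begin{proof}
The operator $\QQ$ commutes with $\partial_t$ and $\nabla_x$. For $D_0$, let $S_\tau\varphi=\varphi(x,e^\tau z)$ and $J_\tau=\operatorname{diag}(1,\dots,1,e^{-\tau})$. If $\QQ\varphi=\nabla p$, then $S_\tau\QQ\varphi=J_\tau\nabla S_\tau p$. The field $J_\tau S_\tau\PP\varphi$ is tangent and divergence-free, so $\QQ J_\tau^2\nabla S_\tau p=\QQ J_\tau S_\tau\varphi$. Thus
$$S_\tau\QQ=\QQ_\tau S_\tau,\qquad \QQ_\tau=J_\tau\big(I+\QQ(J_\tau^2-I)\big)^{-1}\QQ J_\tau .$$
By a Neumann series, $\QQ_\tau$ is analytic near $\tau=0$ as an operator on $H^k$. Differentiating at $\tau=0$ proves the first bound.

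For tangent $u$ we have
$$\|u\cdot\nabla\varphi\|_{H^k}\le C\|u\|_{H^k}\big(\|\varphi\|_{H^k}+\|D\varphi\|_{H^k}\big).$$
Indeed, the terms in which a derivative falls on $u$ obey the usual commutator estimate. In the remaining term we use $|u_d|\le z\|\nabla u\|_{L^\infty}$. Finally,
$$D^\alpha(u\cdot\nabla\varphi)=\sum_{\beta\le\alpha}\binom\alpha\beta(\widehat D^\beta u)\cdot\nabla D^{\alpha-\beta}\varphi,$$
where $\widehat D$ is $D$ with $D_0$ replaced by $D_0-1$ on the normal component. Each $\widehat D^\beta u$ is tangent, and the other two bounds follow.
\end{proof}

Let $V=\PP\cE_T$ and $\Phi(u)=\partial_tu+\PP(u\cdot\nabla u)$. Put $\nn u_\rho=\sum_{|\beta|\le1}\|D^\beta u\|_\rho$, computed with $Y=H^3$.

\begin{proposition}\label{prop-Euler}
For $u\in V$ and $g\in\cE_T$, the equation $\Phi'(u)w=\PP g$ has a solution $w\in V$. For each $u_0\in V$ there is a $\lambda$ such that \eqref{quad} and \eqref{tame} hold around $u_0$, with $Y=H^3$.
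\end{proposition}

\begin{proof}
The Lie bracket of two tangent divergence-free fields is tangent and divergence-free. Hence $\QQ(u\cdot\nabla\PP w)=\QQ(\PP w\cdot\nabla u)$. Consider
\begin{equation}\label{modEuler}
\partial_tw+u\cdot\nabla w=\PP g+(2\QQ-I)(\PP w\cdot\nabla u).
\end{equation}
By Lemma \ref{lem-Leray}, the right-hand side loses no derivative of $w$. Picard iteration along the flow of $u$ thus gives a solution with $D^\alpha w\in C([0,T];H^k)$ for all $\alpha$ and $k$. Applying $\QQ$ yields $\partial_t\QQ w+\QQ(u\cdot\nabla\QQ w)=0$. The $L^2$ energy identity gives $\QQ w=0$, and \eqref{modEuler} becomes $\Phi'(u)w=\PP g$.

The $H^k$ energy estimate for $D^\alpha w$ and Lemma \ref{lem-Leray} give
$$[w]\preceq\int_0^t\big(b_{\ge1}[w]'+c[w]+\gamma[g]\big)dt',\qquad b=\gamma[u],\quad c=\gamma\big([u]+[u]'\big).$$
Lemma \ref{lem-Gronwall}, with $\tilde a=0$, shows that $w\in G_T(H^k)$ for every $k$.

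Now take $k=3$. Since $r(t)\ge1$, the condition $\nn{u-u_0}_1\le1$ bounds $b_0,b_1,c_0$ in terms of $u_0$, independently of $\lambda$. So a single $\lambda$ works for all these $u$. Then \eqref{tame} follows from \eqref{tame0} and \eqref{Cauchy}, and \eqref{quad} follows from Lemma \ref{lem-Leray} and \eqref{p1}.
\end{proof}

\section{The Prandtl problem}\label{sec-Prandtl}

Let $A\varphi(Z)=\int_0^1\varphi(\tau Z)\,d\tau$, so that $\int_0^Z\varphi=ZA\varphi$. The operator $A$ commutes with $D$ and has norm at most one on $L^\infty_0$ and $L^\infty_{-1}$. For $v\in\cP$, set
\begin{equation}\label{defL}
L=\partial_t+v\cdot\nabla_x-(A\dv v)D_0-\partial_Z^2=:B\cdot D-\partial_Z^2 .
\end{equation}
The transport part of $L$ is conormal, with bounded coefficients $B$. We have $P(v)=Lv$ and
\begin{equation}\label{linP}
P'(v)w=Lw+w\cdot\nabla_xv-(A\dv w)D_0v.
\end{equation}

Every equation in this section expresses $\partial_Z^2$ of the unknown through products of conormal derivatives and their averages. It is therefore enough to estimate conormal derivatives. Indeed, if the unknown $\varphi$ lies in $G(L^\infty_\ell)$, then so does $\partial_Z^2\varphi$, and so does $\partial_Z\varphi$ by interpolation on unit intervals. Differentiating the equation in $Z$ then gives $\varphi\in\cP^\ell$ by induction.

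\subsection{The transport-diffusion equation}

\begin{lemma}\label{lem-scalar}
Let $v\in\cP$, let $M$ be a matrix with entries in $\cP$, and let $g\in\cP^\ell$. The equation $Lq+Mq=g$, with $q=0$ for $t\le0$ and with the homogeneous Dirichlet or Neumann condition at $Z=0$, has a unique smooth solution of polynomial growth. It belongs to $\cP^\ell$ and satisfies
\begin{equation}\label{scalar}
[q]\preceq\int_0^t\Big((\gamma[B])_{\ge1}[q]'+\gamma[M][q]+\gamma[g]\Big)dt'.
\end{equation}
Here $q,g$ are measured in $L^\infty_\ell$ and $B,M$ in $L^\infty$. The series $\gamma$ depends only on $\ell$ and on upper bounds for $T$ and $\|B\|_{L^\infty}$.
\end{lemma}

\begin{proof}
Add $-\mu\Delta_x$ to $L$. The resulting parabolic problem has a smooth solution whose derivatives grow at most polynomially. No compatibility condition arises, since $g=0$ for $t\le0$. For fixed $m$ and large $n$, estimate
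$$\sum_{|\alpha|\le m}\epsilon^{\alpha_0}\|\langle Z\rangle^{-n}D^\alpha q\|_{L^2}^2,$$
where $\alpha_0$ counts the factors $D_0$. Each $D^\alpha q$ satisfies the same boundary condition as $q$. The commutators with $B\cdot D$ have conormal order at most $m$. Those with $\partial_Z^2$ are combinations of $\partial_Z^2D^\beta q$ with $\beta\le\alpha$ and $\beta_0<\alpha_0$. After an integration by parts, the latter are absorbed by the dissipation if $\epsilon$ is small. The bounds are thus uniform in $\mu$, and the equation controls the $Z$-derivatives. Letting $\mu\to0$, we obtain a smooth solution whose derivatives grow at most polynomially.

For functions of polynomial growth that vanish for $t\le0$ and satisfy either boundary condition, the maximum principle gives
\begin{equation}\label{maxp}
\|\varphi(t)\|_{L^\infty_\ell}\le C\int_0^t\|L\varphi\|_{L^\infty_\ell}\,dt'.
\end{equation}
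Here we use that $\langle Z\rangle^{-\ell}$ has zero derivative at $Z=0$ and that $|L\langle Z\rangle^{-\ell}|\le C\langle Z\rangle^{-\ell}$. The same argument, applied to $|\varphi|$, covers systems coupled through a bounded matrix. This proves uniqueness.

Let $\widetilde D$ be $D$ with $D_0$ replaced by $D_0+2$. Since $\partial_Z^2D^\alpha=\widetilde D^\alpha\partial_Z^2$, we have
$$LD^\alpha q=\widetilde D^\alpha(g-Mq)-\sum_{0\ne\beta\le\alpha}\binom\alpha\beta(\widetilde D^\beta B)\cdot DD^{\alpha-\beta}q .$$
The derivatives of a given order thus solve a system coupled through a bounded matrix, so by induction they are bounded in $L^\infty_\ell$. Now \eqref{maxp} gives \eqref{scalar}, and Lemma \ref{lem-Gronwall} gives $q\in G(L^\infty_\ell)$.
\end{proof}

\subsection{The linearized Prandtl equation}

Let $V=\{v\in\cP:\ v_{|Z=0}=0\}$ and, with $Y=L^\infty$,
$$\nn v_\rho=\sum_{|\beta|\le2}\Big(\|D^\beta v\|_\rho+\|D^\beta\partial_Z^2v\|_\rho\Big).$$

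\begin{proposition}\label{prop-linP}
For $v\in V$ and $g\in\cP$, the equation $P'(v)w=g$ has a unique solution $w\in V$. For each $v_0\in V$ there is a $\lambda$ such that $P$ satisfies \eqref{quad} and \eqref{tame} around $v_0$.
\end{proposition}

\begin{proof}
\emph{Step 1: change of unknown.} Following the idea of \cite{DG,LMY}, we look for
$$w=q+\zeta\,\partial_Zv=q+(Ah)D_0v,\qquad \zeta=\int_0^Zh\,dZ',$$
where $(q,h)$ solves
\begin{equation}\label{qh}
\begin{aligned}
Lq&=g-q\cdot\nabla_xv+2h\,\partial_Z^2v-(Ah)\big(D_0P(v)+(\dv v)D_0v\big),& q_{|Z=0}&=0,\\
Lh&=\dv q+h\dv v+(Ah)\dv D_0v,& \partial_Zh_{|Z=0}&=0.
\end{aligned}
\end{equation}
To check that $w$ is a solution, we use
\begin{equation}\label{comm}
\partial_ZL\varphi=L\partial_Z\varphi+\partial_Zv\cdot\nabla_x\varphi-(\dv v)\partial_Z\varphi .
\end{equation}
With $\varphi=\zeta$, the second equation in \eqref{qh} reads $\partial_ZL\zeta=\dv w$. At $Z=0$ we have $L\zeta=-\partial_Zh=0$. Hence
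\begin{equation}\label{zeta}
L\zeta=\int_0^Z\dv w\,dZ'.
\end{equation}
The term $(L\zeta)\partial_Zv$ in $Lw$ therefore cancels the last term of \eqref{linP}, and
$$P'(v)w=Lq+q\cdot\nabla_xv-2h\,\partial_Z^2v+\zeta\big(L\partial_Zv+\partial_Zv\cdot\nabla_xv\big).$$
By \eqref{comm}, the last bracket equals $\partial_ZP(v)+(\dv v)\partial_Zv$. So the first equation in \eqref{qh} is exactly $P'(v)w=g$.

\emph{Step 2: existence.} The only loss of a derivative in \eqref{qh} is the term $\dv q$. Let $Lq^0=g$ and $h^0=0$. Define $(q^{n+1},h^{n+1})$ by Lemma \ref{lem-scalar}, inserting $(q^n,h^n)$ and $g=0$ on the right of \eqref{qh}. All these functions belong to $\cP$. By \eqref{scalar}, the partial sums
$$a=\sum_{n\le N}[q^n],\qquad\tilde a=\sum_{n\le N}[h^n]$$
satisfy \eqref{maj} with source $\gamma[g]$ and $b=\gamma[B]$. The series $c$ is $\gamma$ times the sum of the majorants of
$$\nabla_xv,\qquad\partial_Z^2v,\qquad D_0P(v),\qquad(\dv v)D_0v,\qquad\dv D_0v.$$
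Lemma \ref{lem-Gronwall} bounds $a$ and $\tilde a$ independently of $N$. Hence $\sum(q^n,h^n)$ converges with all conormal derivatives and, by the equations, with two $Z$-derivatives. Its sum solves \eqref{qh} and belongs to $\cP$.

\emph{Step 3: estimates.} As in Proposition \ref{prop-Euler}, one $\lambda$ works for all $v$ with $\nn{v-v_0}_1\le1$. Let the constants depend on $\rho$ and $\nn v_{\rho_*}$. By \eqref{p1}, $\|b\|_\rho+\|c\|_\rho\le C(1+\nn v_\rho)$. Thus \eqref{tame0} gives
$$\|q\|_\rho+\|[h]\|_{\rho,-1}\le C\big(\|g\|_\rho+\nn v_\rho\|g\|_{\rho_*}\big),\qquad \|q\|_{\rho_*}+\|[h]\|_{\rho_*,-1}\le C\|g\|_{\rho_*}.$$
We insert these bounds in
$$w=q+(Ah)D_0v,\qquad \partial_Z^2w=B\cdot Dw+w\cdot\nabla_xv-(A\dv w)D_0v-g.$$
Finitely many applications of \eqref{p1} and \eqref{Cauchy} give \eqref{tame}. Since $N(w)=w\cdot\nabla_xw-(A\dv w)D_0w$, the bound \eqref{quad} follows from \eqref{p1}.

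\emph{Step 4: uniqueness.} Let $w\in V$ and $P'(v)w=0$. By Lemma \ref{lem-scalar}, \eqref{zeta} has a solution $\zeta\in\cP^{-1}$ that vanishes at $Z=0$. Reversing Step 1, the functions $h=\partial_Z\zeta$ and $q=w-(Ah)D_0v$ belong to $\cP^{-1}$ and solve \eqref{qh} with $g=0$. Their majorants in $L^\infty_{-1}$ satisfy \eqref{maj} with zero source. Hence $q=h=0$, and $w=0$.
\end{proof}

\subsection{The nonlinear problem}

Set $\cO_T=\{f:\ T_*(f)>T\}$.

\begin{proposition}\label{prop-stable}
The Euler and Prandtl solutions in the definition of $T_*$ are unique, and $T_*>0$ on $X^s$. Each $f_0\in\cO_T$ has a neighborhood contained in $\cO_T$ on which, for some continuous seminorm $\mathfrak p$,
\begin{equation}\label{Holder}
\|u^\nu_{bl}(f)-u^\nu_{bl}(f_0)\|_{\nu,T}\le\mathfrak p(f-f_0)^{1/2},\qquad 0<\nu\le1.
\end{equation}
Moreover, if $v$ is the Prandtl solution for $f\in\cO_T$, then for $g\in\cB_T$ and $\psi\in\cT_T$ the problem
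\begin{equation}\label{linB}
P'(v)w=g,\qquad w_{|Z=0}=\psi
\end{equation}
has a solution $w\in\cB_T$.
\end{proposition}

\begin{proof}
Uniqueness for Euler is classical. Since $P$ is quadratic, two Prandtl solutions satisfy $P'(\frac{v_1+v_2}2)(v_2-v_1)=0$. They coincide by Proposition \ref{prop-linP}.

Let $T<T'<T_*(f_0)$ and work on $[0,T']$. By Lemma \ref{lem-Newton} and Proposition \ref{prop-Euler}, each $f$ near $f_0$ has an Euler solution $u_E\in G_{T'}(H^3)$. This solution is Lipschitz and the force is smooth, so it is bounded in every $H^k$. By Lemma \ref{lem-interp}, it belongs to $\cE$ on every shorter time interval. The radius $R$ in Lemma \ref{lem-Newton} is arbitrary. Hence any given seminorm of $u_E(f)-u_E(f_0)$ in $G_{T'}(H^3)$ is bounded, near $f_0$, by a seminorm of $f-f_0$. The same is then true for $F(f)-F(f_0)$ in $\cT_{T'}$.

Apply Lemma \ref{lem-Newton} again, now with Proposition \ref{prop-linP}. For $f$ near $f_0$ we obtain $v\in V$ with $P(v)=F$, and $\nn{v(f)-v(f_0)}_2$ is bounded by a seminorm of $f-f_0$. To recover the condition at infinity, note that
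\begin{equation}\label{decay}
L(v-U)+(v-U)\cdot\nabla_xU=0.
\end{equation}
The function $v-U+Ue^{-Z}$ vanishes at $Z=0$ and solves the same equation with a source in $\cB$. By Lemma \ref{lem-scalar} it belongs to every $\cP^\ell$, so $v-U\in\cB$. This proves that $T_*(f)\ge T'$.

The two difference bounds above control all the terms in \eqref{Holder}, except the $L^2$ norm of the difference of the correctors. By the maximum principle for \eqref{decay}, $\langle Z\rangle^2|v-U|$ is bounded uniformly for $f$ near $f_0$. Interpolation between $L^1$ and $L^\infty$ gives the missing bound.

To see that $T_*(f)>0$, use the same argument around the zero solution. The constants are uniform for $T'\le1$. Since $f$ vanishes for $t\le0$, each of its seminorms on $[0,T']$ tends to zero with $T'$.

Finally, in \eqref{linB} we subtract $\psi e^{-Z}$ and may assume that $\psi=0$. Proposition \ref{prop-linP} gives a solution $w\in\cP$. Then
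$$Lw+w\cdot\nabla_xv=g+(A\dv w)D_0v\in\cB,$$
and $w\in\cB$ by Lemma \ref{lem-scalar}.
\end{proof}

\section{Monotonic boundary layers}\label{sec-mono}

We now prove the analogue of Proposition \ref{prop-stable} in the setting of Theorem \ref{theo-smooth}. The Euler theory is classical here. The function $u_E-e^t\mathbf e_1$ is smooth in time with values in every $H^k$, and it depends on $f$ in a locally Lipschitz way in each of these norms. The linearized Euler equations are solvable in the same class.

\subsection{Crocco's variable}

Let $v$ be a solution of the form \eqref{mono}, let $L$ be as in \eqref{defL}, and put $S=\partial_tU/U+(2-e^{-\sigma})\partial_xU$. Equation \eqref{decay} is equivalent to
\begin{equation}\label{Lsigma}
L\sigma=S-W^2.
\end{equation}
In the variables $(t,x,\sigma)$ we therefore have
\begin{equation}\label{LCrocco}
L=\partial_t+U(1-e^{-\sigma})\partial_x+(S-W^2)\partial_\sigma-W^2\partial_\sigma^2,\qquad\partial_Z=W\partial_\sigma .
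\end{equation}
Differentiating \eqref{Lsigma} by means of \eqref{comm} gives $LW=W\partial_xU-2W^2\partial_\sigma W$. On the wall, $-\partial_Z^2v=F$. We arrive at Crocco's equation in a logarithmic variable:
\begin{equation}\label{Crocco}
\begin{aligned}
W^{-2}\big(\partial_t+U(1-e^{-\sigma})\partial_x+S\partial_\sigma-\partial_xU\big)W+\partial_\sigma W-\partial_\sigma^2W&=0,\\
-\partial_\sigma W+W-F/(UW)&=0\qquad\text{at }\sigma=0.
\end{aligned}
\end{equation}

Conversely, let $W\in C_b^\infty$ solve \eqref{Crocco} with $\inf W>0$. Define $\sigma$ and $v$ by \eqref{mono}, and choose the coefficient $v_2$ of $\partial_Z$ in $L$ so that \eqref{Lsigma} holds. Then $Lv=F$. The $Z$-derivative of \eqref{Lsigma}, compared with \eqref{Crocco}, gives $\partial_Zv_2=-\partial_xv$. The boundary condition gives $v_2=0$ on the wall. Thus $v$ solves \eqref{Prandtl}.

\subsection{A linear estimate}

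Write $|\varphi|_m=\max_{|\alpha|\le m}\|\partial_{t,x}^\alpha\varphi\|_{L^\infty}$, and consider
\begin{equation}\label{linC}
a_0\partial_t\varphi+a_1\partial_x\varphi+a_2\partial_\sigma\varphi+a_3\varphi-\partial_\sigma^2\varphi=g_1,\qquad (-\partial_\sigma\varphi+a_4\varphi)_{|\sigma=0}=g_2 .
\end{equation}
We assume that $a_i\in C_b^\infty$ and $\inf a_0>0$, that $g_1,g_2$ are smooth, and that $g_1,g_2,\varphi$ vanish for $t\le0$.

\begin{lemma}\label{lem-linC}
If all derivatives of $g_1$ grow at most polynomially in $\sigma$, then \eqref{linC} has a unique solution with the same property. If $g_1\in C_b^\infty$, then $\varphi\in C_b^\infty$ and, for $m\ge1$,
$$|\varphi|_m+|\partial_\sigma\varphi|_{m-1}\le C\big(|g_1|_m+|g_2|_m\big),$$
where $C$ depends only on $m$ and on upper bounds for $T$, $1/\inf a_0$ and $|a_i|_m$.
\end{lemma}

\begin{proof}
Existence follows from the regularization and the weighted energy estimates of Lemma \ref{lem-scalar}, now using only $\partial_{t,x}^\alpha$. The boundary terms are absorbed by the trace inequality.

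Take $\Lambda$ large and $K=\epsilon\sqrt\Lambda$ with $\epsilon$ small. The barrier $e^{\Lambda t}(1+e^{-K\sigma})$ gives
\begin{equation}\label{barrier}
|e^{-\Lambda t}\varphi|_0\le C\Lambda^{-1/2}\big(|e^{-\Lambda t}g_1|_0+|e^{-\Lambda t}g_2|_0\big),
\end{equation}
and in particular uniqueness. At each time, the equation and interpolation on short $\sigma$-intervals give
\begin{equation}\label{normalC}
|\partial_\sigma\varphi|_{m-1}\le C\big(|\varphi|_m+|g_1|_{m-1}\big),
\end{equation}
with $C$ depending only on $|a_i|_{m-1}$. For $|\alpha|\le m$, the commutators of $\partial_{t,x}^\alpha$ with \eqref{linC} are controlled by $|\varphi|_m+|\partial_\sigma\varphi|_{m-1}$. By \eqref{barrier} and \eqref{normalC}, they are absorbed when $\Lambda$ is large. To know that these norms are finite, we first argue with the weight $(1+\mu\sigma)^{-n}$ for large $n$, and then let $\mu\to0$. The equation bounds the remaining $\sigma$-derivatives.
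\end{proof}

\subsection{Stability and the linearized equation}

In this setting we work on the time interval $[-1,T]$. We denote by $\cB_T$ the set of functions $\varphi$ such that all $(t,x,\sigma)$-derivatives of $e^\sigma\varphi$ grow at most polynomially, and by $\cT_T$ the smooth functions of $(t,x)$. The variable $Z=\int_0^\sigma W^{-1}d\sigma'$ is comparable to $\sigma$, and its derivatives are $O(1+\sigma)$. Hence $\cB_T$ is an algebra that contains $v-U$. It is stable under differentiation in $(t,x,Z)$, under multiplication by $Z$ and by $\cT_T$, and under $\int_Z^\infty dZ'$.

\begin{proposition}\label{prop-mono}
The conclusions of Proposition \ref{prop-stable} hold on $X^\infty$. In \eqref{linB}, it is understood that $g$, $\psi$ and $w$ vanish for $t\le0$.
\end{proposition}

\begin{proof}
Let $U_0,W_0$ correspond to $f_0$ on $[0,T']$, where $T<T'<T_*(f_0)$. For $U$ near $U_0$, look for $W=W_0+\varphi$. Subtracting the two copies of \eqref{Crocco} gives a problem of the form \eqref{linC}. Its coefficients are smooth functions of $\varphi$ and involve no derivative of $\varphi$. Its sources do not depend on $\varphi$, and satisfy $|g_i|_m\le C\|U-U_0\|_{C^{m+1}}$ for $U$ bounded in $C^{m+1}$.

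Define $\varphi_{n+1}$ by inserting $\varphi_n$ in the coefficients, starting from $\varphi_0=0$. If $U-U_0$ is small in $C^3$, Lemma \ref{lem-linC} gives inductively
$$|\varphi_n|_2+|\partial_\sigma\varphi_n|_1\le C\|U-U_0\|_{C^3}.$$
The sources in the equation for $\varphi_{n+1}-\varphi_n$ are then bounded by $C\|U-U_0\|_{C^3}|\varphi_n-\varphi_{n-1}|_0$. By \eqref{barrier}, the sequence converges uniformly.

Let $m\ge3$, and suppose that $|\varphi_n|_{m-1}$ is bounded. Put $y_n=\max_{|\alpha|\le m}|e^{-\Lambda t}\partial_{t,x}^\alpha\varphi_n|_0$. The derivatives of order $m$ enter the differentiated equation linearly, so \eqref{barrier} and \eqref{normalC} give
$$y_{n+1}\le C_m\Lambda^{-1/2}(1+y_n+y_{n+1}).$$
For large $\Lambda$, this bounds $y_n$. By induction and the equation, the limit $W$ belongs to $C_b^\infty$, and it has a positive lower bound. Thus $T_*(f)\ge T'$. Uniqueness follows from \eqref{barrier}. The bound \eqref{Holder} follows from $|W-W_0|_2\le C\|U-U_0\|_{C^3}$ and the formulas $v-U=-Ue^{-\sigma}$ and $Z=\int_0^\sigma W^{-1}d\sigma'$. Taking $U_0=e^t$, $W_0=1$ and $T'$ small shows that $T_*>0$.

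It remains to solve \eqref{linB}. Subtracting $\psi e^{-\sigma}$, we may assume that $\psi=0$. Let
$$\omega=\partial_Zv=UWe^{-\sigma},\qquad\beta=\partial_Z\omega/\omega=\partial_\sigma W-W.$$
By \eqref{comm}, $L\omega=0$. As in \cite{AWXY,MW}, put $w=\omega\zeta$ with $\zeta=\int_0^Zh\,dZ'$. In the variables $(t,x,Z)$,
$$\omega^{-1}P'(v)w=L\zeta-2\beta h+\zeta\,\partial_xv-\int_0^Z\partial_x(\omega\zeta)\,dZ'.$$
By \eqref{comm}, the $Z$-derivative of the right-hand side is $Lh-2\partial_Z(\beta h)$. Hence $P'(v)w=g$ is equivalent to
$$Lh-2\partial_Z(\beta h)=\partial_Z(g/\omega),\qquad (-\partial_Zh-2\beta h)_{|Z=0}=(g/\omega)_{|Z=0}.$$
In view of \eqref{LCrocco}, this takes the form \eqref{linC} after division by $W^2$ in the interior and by $W$ on the boundary. All derivatives of $g/\omega$ grow at most polynomially. By Lemma \ref{lem-linC}, so do those of $h$, and therefore $w\in\cB_T$.
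\end{proof}

\section{Proof of the main theorems}\label{sec-proof}

We treat both theorems at once, and write $X$ for $X^s$ or $X^\infty$. In the second case, $\cE_T$ denotes the functions that vanish for $t\le0$ and are smooth for $t\le T$ with values in every $H^k$, and the uniform force $e^t\mathbf e_1$ is understood to be present. The assertions about $T_*$ were proved in Propositions \ref{prop-stable} and \ref{prop-mono}.

\subsection{Exact solutions with nearby forces}

\begin{proposition}\label{prop-app}
Let $f\in\cO_T$, let $\mathfrak p$ be a continuous seminorm on $X$, and let $K>0$. For every $\nu\in(0,1]$ there is a force $f^\nu\in X$ for which \eqref{NS} has a smooth solution $u^\nu_{app}$ on $[0,T]$, with the prescribed initial state, and
$$\mathfrak p(f^\nu-f)\le C\nu^K,\qquad \|u^\nu_{app}-u^\nu_{bl}(f)\|_{\nu,T}\le C\sqrt\nu .$$
The constant $C$ does not depend on $\nu$.
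\end{proposition}

\begin{proof}
We use the standard matched expansion (see, for instance, \cite{GMM2}) on $[0,T']$, where $T<T'<T_*(f)$. Let $\delta=\sqrt\nu$, and set $u_{app}^\nu=a+b$, with
$$a=\sum_{j=0}^{N+1}\delta^ju_j(t,x,z),\qquad b=(w,\delta n)=\sum_{j=0}^N\delta^j(w_j,\delta n_j)(t,x,z/\delta),\qquad n_j=\int_Z^\infty\dv w_j\,dZ'.$$
Here $u_0=u_E$ and $w_0=v-U$. The field $b$ is divergence-free. The pressure is the sum of an outer part $p=\sum_{j\le N}\delta^jp_j$ and a layer part $\pi=\sum_{j=2}^N\delta^j\pi_j(t,x,z/\delta)$. With the indices $h$ and $d$ denoting horizontal and normal components, we impose on the wall
\begin{equation}\label{match}
u_{j,h}+w_j=0,\qquad u_{j+1,d}+n_j=0,\qquad 0\le j\le N.
\end{equation}
The second condition is met by the divergence-free field
$$\ell_{j+1}=\big(\eta'(z)m_j,\,-\eta(z)\dv m_j\big),\qquad m_j=\int_0^\infty w_j\,dZ,\qquad\eta(z)=e^{-z^2},$$
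whose horizontal trace is zero. We remove from $m_j$ its mean in $x$. This does not change $\dv m_j$, and it ensures that $\ell_{j+1}=0$ for $t\le0$, so that $\ell_{j+1}\in\cE$.

The residual of $u^\nu_{app}$ in \eqref{NS} is $R^\nu=R_{out}+R_{in}$, where
\begin{align*}
R_{out}&=\partial_ta+a\cdot\nabla a+\nabla p-\delta^2\Delta a-f,\\
R_{in}&=\partial_tb+(a+b)\cdot\nabla b+b\cdot\nabla a+\nabla\pi-\delta^2\Delta b .
\end{align*}
For $1\le j\le N$, the coefficient of $\delta^j$ in $R_{out}$ is the linearized Euler operator applied to $(u_j,p_j)$, plus a term in $\cE$ that depends only on $u_0,\dots,u_{j-1}$. Once $w_{j-1}$ is known, we cancel this coefficient by solving for the tangent field $u_j-\ell_j$. This is done by Proposition \ref{prop-Euler}, or by the classical theory when $X=X^\infty$.

In $R_{in}$, incompressibility and \eqref{match} give
$$(a+b)\cdot\nabla=(a_h+w)\cdot\nabla_x-\Big(\int_0^Z\dv\big(a_h(t,x,\delta Z')+w(t,x,Z')\big)\,dZ'\Big)\partial_Z .$$
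We expand the outer fields at $z=\delta Z$ by Taylor's formula. Every term of $R_{in}$ contains a layer profile as a factor, so the coefficients of this expansion belong to $\cB$.

Since $u_0$ is tangent, the normal component of $R_{in}$ is $\delta^{-1}\partial_Z\pi+O(\delta)$. For $j\ge2$, its coefficient of order $j-1$ is $\partial_Z\pi_j$ plus terms built from profiles of index less than $j$. Integration from infinity defines $\pi_j\in\cB$ so that this coefficient vanishes.

The horizontal coefficient of order zero vanishes by \eqref{Prandtl}. For $j\ge1$, the horizontal coefficient of order $j$ is $P'(v)w_j-g_j$, where $g_j\in\cB$ depends only on $u_0,\dots,u_j$, on $w_0,\dots,w_{j-1}$, and on $\pi_j$. We cancel it by solving \eqref{linB}, with the boundary value given by \eqref{match}.

This defines $u_j,\pi_j,w_j$ successively for $j=1,\dots,N$. In the monotonic case all sources and all these profiles vanish for $t\le0$, because \eqref{shear} is an exact solution. We finish with $u_{N+1}=\ell_{N+1}$. Then $u^\nu_{app}$ is divergence-free, vanishes on the wall, and has the prescribed initial state. By its form, $\|u^\nu_{app}-u^\nu_{bl}(f)\|_{\nu,T}\le C\delta$.

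The residual $R^\nu$ is now a finite sum of terms
$$\delta^i\varphi_0(t,x,z)\qquad\text{and}\qquad\delta^i\varphi_1(t,x,z)\,\varphi_2(t,x,z/\delta),\qquad i\ge N.$$
Here $\varphi_0\in\cE$ and $\varphi_2\in\cB$. The factor $\varphi_1$ is either $1$ or a Taylor remainder $\int_0^1(1-\tau)^l(\partial^\beta u_j)(t,x,\tau z)\,d\tau$. Such a remainder has bounded derivatives of all orders, and it belongs to $\cP$ in the Gevrey case. The vector fields $D$ commute with the substitution $Z=z/\delta$. Only the $k$ derivatives in the $H^k$ norm can therefore produce negative powers of $\delta$. Each of the defining seminorms of $X$ based on $H^k$, restricted to $[0,T']$, is thus $O(\delta^{N-k})$ on $R^\nu$.

Let $\chi(t)$ be a cutoff equal to $1$ for $t\le T$ and supported in $t<T'$. In the Gevrey case, take it of Gevrey index less than $s$. Then $f^\nu=f+\chi R^\nu$ belongs to $X$ and has the required properties once $N$ is large.
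\end{proof}

\subsection{The category argument}

We use one classical fact about \eqref{NS} at a fixed viscosity. The set of $f\in X$ for which the solution $u^\nu(f)$ is smooth on $[0,T]$ is open, and the solution depends continuously on $f$ in the norm of $C([0,T];H^3)$. This is the stability of strong solutions, combined with time differentiation and regularity for the Stokes operator; see \cite{Tem}. The compatibility conditions hold because the difference of two solutions vanishes for $t\le0$. We need no information on how this continuity depends on $\nu$.

For $f\in\cO_T$, put
$$e_T(f,\nu)=\|u^\nu(f)-u^\nu_{bl}(f)\|_{\nu,T},$$
with $e_T=\infty$ if the solution is not smooth on $[0,T]$. Define
$$\mathcal G_{T,n}=\Big\{f\in\cO_T:\ e_T(f,\nu)<\sqrt\nu\,|\log\nu|\ \text{ for some }\nu\in(0,1/n)\Big\}.$$

\begin{lemma}
The set $\mathcal G_{T,n}$ is open and dense in $\cO_T$.
\end{lemma}

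\begin{proof}
For each $\nu$, the inequality defines an open set. This follows from the fact just recalled, the embedding $H^3\subset W^{1,\infty}$, and \eqref{Holder}. The union over $\nu$ is open.

Let $f\in\cO_T$ and let $\mathcal U$ be a neighborhood of $f$. Shrink $\mathcal U$ so that it lies in $\cO_T$ and \eqref{Holder} holds on it, with center $f$. Enlarge the seminorm $\mathfrak p$ in \eqref{Holder} so that $\mathcal U$ contains a $\mathfrak p$-ball around $f$. Apply Proposition \ref{prop-app} with this $\mathfrak p$ and $K=1$. For small $\nu$ we have $f^\nu\in\mathcal U$, and $u^\nu(f^\nu)=u^\nu_{app}$ on $[0,T]$ by uniqueness. Hence
$$e_T(f^\nu,\nu)\le\|u^\nu_{app}-u^\nu_{bl}(f)\|_{\nu,T}+\|u^\nu_{bl}(f)-u^\nu_{bl}(f^\nu)\|_{\nu,T}\le C\sqrt\nu .$$
So $f^\nu\in\mathcal G_{T,n}\cap\mathcal U$ for all small $\nu$.
\end{proof}

\subsection{The inviscid limit}

Since $\cO_T$ is open, each set $\cO_T\setminus\mathcal G_{T,n}$ is nowhere dense in $X$. Let $\mathcal R$ be the complement of their union over all rational $T>0$ and all integers $n\ge1$. Then $\mathcal R$ is residual, and it is dense by Baire's theorem.

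Let $f\in\mathcal R$, and choose rational numbers $T_j<T_*(f)$ increasing to $T_*(f)$. Since $f\in\cO_{T_j}$, we have $f\in\mathcal G_{T_j,j}$. Thus there is $\nu_j<1/j$ with
$$e_{T_j}(f,\nu_j)<\sqrt{\nu_j}\,|\log\nu_j|.$$
Every $T<T_*(f)$ satisfies $T\le T_j$ for large $j$, and \eqref{main} follows.

Finally, $\|u_P(t,\cdot,\cdot/\sqrt\nu)\|_{L^p}\le C_T\nu^{1/(2p)}$. By \eqref{main} and interpolation, the remainder has $L^p$ norm at most $\sqrt{\nu_j}\,|\log\nu_j|$ for $2\le p<\infty$. This gives \eqref{limit} and completes the proof of Theorems \ref{theo-Gevrey} and \ref{theo-smooth}. \qed

\end{document}
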